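\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\Uqg}{U_q(\mathfrak{g})}
\newcommand{\Uql}{U_q(\mathfrak{l}_S)}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Exc}{\mathcal{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Gr}{\mathrm{Gr}}
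\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exceptional parameters and uniqueness for Kähler structures]{Exceptional parameters and uniqueness for Kähler structures on quantum irreducible flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kähler form of a quantum irreducible flag manifold has the Lefschetz property for every $q \in \bbC^\times$ which is not a root of unity if and only if the flag manifold is a projective space or a quadric. In all other cases we give explicit exceptional values. No exceptional value is real: for every real $q \neq 0, \pm 1$ there is a positive definite Kähler structure. Up to scaling and passing to the opposite complex structure, it is the only Hermitian structure on the Heckenberger-Kolb calculus, covariant or not.
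\end{abstract}

\maketitle

\section*{Introduction}

Kähler structures on non-commutative spaces were introduced by Ó Buachalla in \cite{obu17}. The main requirement is the existence of a central $2$-form $\kappa$ with the \emph{Lefschetz property}: on a differential calculus $\Omega^\bullet$ of dimension $2M$, multiplication by $\kappa^{M-k}$ should be a bijection $\Omega^k \to \Omega^{2M-k}$ for all $k < M$. Classically this is automatic for a non-degenerate form. In the quantum setting it is the hardest axiom to verify.

The principal examples are the quantum irreducible flag manifolds $\bbC_q[G/P_S]$ with the calculi of Heckenberger and Kolb \cite{heko04, heko06}. Projective spaces were treated in \cite{obu17}. Matassa \cite{mat19} showed that all these calculi admit a Kähler structure for $0 < q < 1$, apart from a finite set of values where the Lefschetz property might fail, and he expected this set to be empty. Positive definiteness was obtained in an interval around $q = 1$ by Das, Ó Buachalla and Somberg \cite[Proposition 5.5]{dos22}, see also \cite{dkoss}. Uniqueness among covariant structures is a well-known consequence of Schur's lemma.

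The calculus and the form $\kappa$ exist for every $q \in \bbC^\times$ which is not a root of unity. The purpose of this paper is to decide whether the exceptional values can be removed on this whole range. The paper has two main results.

The first is Theorem \ref{thm:exceptional}: \emph{there are no exceptional values if and only if $G/P_S$ is a projective space or a quadric}. For every other irreducible flag manifold we find explicit ones. For example, the Lefschetz property fails for the Grassmannian $\Gr(2,5)$ when $(q^2 + 1 + q^{-2})^2 = 3$. No solution of this equation is a root of unity, and some lie off the unit circle. Moreover the exceptional values of the Grassmannians $\Gr(2,N)$ accumulate at every point of the unit circle, including $q = 1$.

The second is Theorem \ref{thm:kahler}, which concerns real values of $q$, where we have the compact $*$-structure. \emph{For every real $q \neq 0, \pm 1$, of either sign, $\kappa$ gives a positive definite Kähler structure. Every Hermitian structure arises from this one by scaling the form and possibly passing to the opposite complex structure.} No covariance is assumed in the last statement. In particular Matassa's expectation is correct, while the first result shows that it depends on $q$ being real. We do not obtain a full list of the non-real exceptional values.

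The paper is arranged as follows. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:heko} we express the Lefschetz map through the braiding of the Levi factor. Section \ref{sec:quadrics} deals with projective spaces and quadrics, and Section \ref{sec:exceptional} with the remaining cases. In Section \ref{sec:real} we classify Hermitian structures for real $q$. Appendices \ref{sec:paths} and \ref{sec:traces} contain the computations needed in Section \ref{sec:exceptional}.

\section{Notations and preliminaries}
\label{sec:prelim}

In this section we collect standard material, for which we refer to \cite{klsc97, lus93, netu13}.

\subsection{Quantized enveloping algebras}

Let $\lieg$ be a complex simple Lie algebra with simple roots $\Pi$ and half-sum of positive roots $\rho$. We normalize the invariant form so that short roots have square length $2$. We call $q \in \bbC^\times$ \emph{admissible} if it is not a root of unity, and we assume this unless stated otherwise. We fix a logarithm of $q$ and write
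\[
t := q^2, \qquad q_i := q^{(\alpha_i, \alpha_i)/2}, \qquad [n] := \frac{q^n - q^{-n}}{q - q^{-1}}.
\]
The Hopf algebra $\Uqg$ is as in \cite{heko06, mat19}, so that $\Delta(E_i) = E_i \otimes K_i + 1 \otimes E_i$ and $S^2(X) = K_{2\rho} X K_{2\rho}^{-1}$. Modules are finite-dimensional of type $1$, hence semisimple with classical characters. On weight vectors the braiding and its inverse have the form
\begin{equation}
\label{eq:triangular}
\hat{R}^{\pm 1}(v \otimes w) = q^{\pm(\wt v, \wt w)} w \otimes v + \sum_j w_j \otimes v_j,
\end{equation}
where $\wt w_j < \wt w$ for the upper sign and $\wt w_j > \wt w$ for the lower sign.

Let $\tau$ be the linear anti-automorphism given by
\[
K_i \mapsto K_i, \qquad E_i \mapsto q_i K_i F_i, \qquad F_i \mapsto q_i K_i^{-1} E_i.
\]
It preserves the coproduct. For real $q$, the conjugate-linear map given by the same formulae is a Hopf $*$-structure, equivalent to that of \cite{mat19} when $q > 0$. It is the compact real form for both signs of $q$. Indeed, consider the invariant Hermitian form on a simple module. The Gram matrix of the canonical basis has Laurent polynomial entries, tends to the identity as $|q| \to \infty$, and is invertible for admissible $q$ and for $q = \pm 1$ \cite[Chapters 19 and 33]{lus93}. Hence it is positive definite on all of $\bbR^\times$.

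\subsection{Irreducible flag manifolds}

Let $S = \Pi \setminus \{\alpha_s\}$, where $\alpha_s$ has coefficient $1$ in the highest root. We write $\calA := \bbC_q[G]$ for the algebra of matrix coefficients $c_{f,v}(X) = f(Xv)$. The subalgebra $\calB := \bbC_q[G/P_S]$ is spanned by those with $v$ invariant under the quantized Levi factor $\Uql$.

The $\Uql$-modules have their own braiding, again normalized by \eqref{eq:triangular}. For a simple $\Uql$-module $Z$ of highest weight $\xi$ we put $C(Z) := (\xi, \xi + 2\rho)$. The double braiding acts on a component $Z \subset Z_1 \otimes Z_2$ by $q^{C(Z) - C(Z_1) - C(Z_2)}$.

Let $\Psi$ be the poset of positive roots containing $\alpha_s$, and let $M := \# \Psi = \dim_\bbC G/P_S$. Let $V$ be the simple $\Uql$-module of highest weight $-\alpha_s$. Its canonical basis is $\{v_\beta\}_{\beta \in \Psi}$, with $\wt v_\beta = -\beta$. By an \emph{ideal} we mean a lower order ideal $\lambda \subset \Psi$. We write $f^\lambda$ for its number of linear extensions and $V_\lambda$ for the simple module of highest weight $-\sum_{\beta \in \lambda} \beta$. By Kostant's theorem \cite{kos61}, the $V_\lambda$ are pairwise non-isomorphic, they satisfy $C(V_\lambda) = 0$, and classically $\bigwedge^n V = \bigoplus_{|\lambda| = n} V_\lambda$.

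Our main tool is the operator
\[
\sigma := -\hat{R}_{V,V}.
\]
We write $\sigma_j$ for its action on the factors $j, j+1$ of $V^{\otimes n}$. The module $V \otimes V$ is multiplicity-free, since $V$ has one-dimensional weight spaces. The operator $\sigma$ acts by $1$ on the classically antisymmetric components and by $-q^{C(Z)/2} \neq 1$ on a classically symmetric component $Z$. It is self-adjoint for $q > 0$. Its matrix entries lie in $\mathbb{Z}[q, q^{-1}]$, and the non-constant terms of the quasi-$R$-matrix are divisible by $q - q^{-1}$. Therefore
\begin{equation}
\label{eq:limit}
\sigma(v_\beta \otimes v_\gamma) = -q^{(\beta,\gamma)} v_\gamma \otimes v_\beta \qquad \text{for } q = \pm 1.
\end{equation}

\subsection{Hermitian and Kähler structures}

We follow \cite{obu17}. Let $\Omega^\bullet$ be a differential $*$-calculus of dimension $2M$. A \emph{complex structure} is an algebra bigrading $\Omega^{(\bullet,\bullet)}$ refining the degree, such that $(\Omega^{(a,b)})^* = \Omega^{(b,a)}$ and $\diff$ has only components of bidegrees $(1,0)$ and $(0,1)$. Exchanging the two degrees gives the \emph{opposite} complex structure. A \emph{Hermitian structure} consists of a complex structure and a central real $(1,1)$-form with the Lefschetz property. It is a \emph{Kähler structure} if this form is closed.

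\section{Heckenberger-Kolb calculi and the Lefschetz map}
\label{sec:heko}

In this section we reduce the Lefschetz property to a statement about $\sigma$ alone.

\subsection{The fibre algebra}

Let $\Omega^\bullet$ be the Heckenberger-Kolb calculus over $\calB$, with its standard bigrading. It is the universal calculus of its first order part. Put $\calB^+ := \calB \cap \ker \varepsilon$ and $\Lambda := \Omega^\bullet / \calB^+ \Omega^\bullet$. The coaction gives a right action of $\Uql$ on $\Lambda$, which we turn into a left action using $\tau$. We write $\Lambda_+^n := \Lambda^{(n,0)}$ and $\Lambda_-^n := \Lambda^{(0,n)}$. The following facts are contained in \cite[Lemma 2.2, Propositions 3.3, 3.4, 3.6, 3.7, 3.11]{heko06}.

\begin{proposition}
\label{prop:heko}
Let $q$ be admissible.
\begin{enumerate}
\item We have $\calB^+ \Omega^\bullet = \Omega^\bullet \calB^+$, so that $\Lambda$ is a bigraded $\Uql$-module algebra.
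\item We have $\Lambda_+^1 \cong V$ and $W := \Lambda_-^1 \cong V^*$. The map $b \mapsto [\diff b]$ identifies $\Lambda^1$ with $\calB^+/I$, where $I$ is the annihilator of $\Uql E_s + \Uql F_s$.
\item The algebras $\Lambda_\pm$ are quadratic of dimension $2^M$. They have filtrations such that, in the associated graded algebras, the generating weight vectors square to zero and commute up to non-zero scalars.
\item Multiplication gives bijections $\Lambda_\pm \otimes \Lambda_\mp \to \Lambda$. The resulting map $W \otimes V \to V \otimes W$ is a multiple of the braiding or of its inverse, the choice depending only on conventions.
\end{enumerate}
\end{proposition}

By (3), the algebras $\Lambda_\pm$ have classical characters. Passing to leading terms, we also see that they satisfy \emph{Poincaré duality}: multiplication into the top degree is a perfect pairing. The same then holds for $\Lambda$. Indeed, a non-zero element of $\Lambda^{(a,b)} = \Lambda_-^b \wedge \Lambda_+^a$ has a non-zero right multiple in $\Lambda_-^b \wedge \Lambda_+^M = \Lambda_+^M \wedge \Lambda_-^b$, and hence one in $\Lambda^{(M,M)}$.

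By Takeuchi's equivalence \cite[Section 2.2.8]{heko06}, the algebra map $\omega \mapsto \omega_{(-1)} \otimes [\omega_{(0)}]$ identifies $\Omega^\bullet$ with the cotensor product inside the tensor product algebra $\calA \otimes \Lambda$. It induces an isomorphism $\calA \otimes_\calB \Omega^\bullet \cong \calA \otimes \Lambda$. The coinvariant forms are the elements $1 \otimes u$ with $u$ invariant.

For weight reasons, $\Lambda^{(a,b)}$ has no invariants unless $a = b$. Thus there is a non-zero coinvariant $2$-form $\kappa$, unique up to a scalar. It has type $(1,1)$ and is closed. It commutes with $\calB$, hence also with $\diff \calB$, so it is central. Up to a scalar, it is the form studied in \cite{mat19}. We also write $\kappa$ for its class in $\Lambda$, and $L$ for multiplication by $\kappa$.

\begin{definition}
The \emph{exceptional set} $\Exc(G/P_S)$ is the set of admissible $q$ for which $\kappa$ does not have the Lefschetz property.
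\end{definition}

By Takeuchi's equivalence, this property can be tested on $\Lambda$.

\subsection{Antisymmetric tensors}

Comparing characters in $V \otimes V$, we see that the space of quadratic relations of $\Lambda_+$ is $\im(1 - \sigma)$. We will use the two spaces
\[
\Lambda_+^n = V^{\otimes n} \Big/ \sum_j \im(1 - \sigma_j), \qquad A^n := \bigcap_j \ker(1 - \sigma_j) \subset V^{\otimes n}.
\]

\begin{proposition}
\label{prop:model}
The module $A^n$ has the character of $\bigwedge^n V$. There are linear isomorphisms $\Lambda^{(a,M-c)} \cong A^c \otimes \Lambda_+^a$ under which $L$ becomes the map
\[
A^c \otimes \Lambda_+^a \subset A^{c-1} \otimes V \otimes \Lambda_+^a \longrightarrow A^{c-1} \otimes \Lambda_+^{a+1}.
\]
Hence $q \notin \Exc(G/P_S)$ if and only if, for all $0 \leq a < c \leq M$, the map
\[
L_{c,a} : A^c \otimes \Lambda_+^a \to A^a \otimes \Lambda_+^c
\]
induced by the identity of $V^{\otimes(c+a)}$ is injective.
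\end{proposition}

\begin{proof}
Write $\kappa = \sum_\beta w_\beta \wedge v_\beta$, where $\{w_\beta\}$ is a basis of $W$. The invariant tensor
\[
\sum w_{\beta_n} \otimes \cdots \otimes w_{\beta_1} \otimes v_{\beta_1} \otimes \cdots \otimes v_{\beta_n}
\]
identifies $V^{\otimes n}$ with the dual of $W^{\otimes n}$. The annihilator of the quadratic relations of $\Lambda_-$ is a submodule with the character of $\bigwedge^2 V$, so it equals $A^2$. Therefore $A^n$ is the dual of $\Lambda_-^n$.

Fix an isomorphism $\int : \Lambda_-^M \to \bbC$. By Poincaré duality we get a bijection
\[
\jmath : \Lambda_-^{M-c} \to A^c, \qquad \jmath(u) := \sum \Big( \int u \wedge w_{\beta_c} \wedge \cdots \wedge w_{\beta_1} \Big) v_{\beta_1} \otimes \cdots \otimes v_{\beta_c}.
\]
It satisfies $\jmath(u) = \sum_\beta \jmath(u \wedge w_\beta) \otimes v_\beta$. For $u' \in \Lambda_+^a$, centrality of $\kappa$ gives
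\[
L(u \wedge u') = \sum_\beta (u \wedge w_\beta) \wedge (v_\beta \wedge u').
\]
Thus the maps $u \wedge u' \mapsto \jmath(u) \otimes u'$ have the required property.
\end{proof}

By \eqref{eq:limit}, the spaces $A^n$ and $\Lambda_+^n$ have dimension $\binom{M}{n}$ also at $q = \pm 1$. Hence they form algebraic vector bundles over a Zariski open subset of $\bbC^\times$ which contains $\pm 1$ and all admissible values.

\begin{corollary}
\label{cor:heredity}
Let $G'/P'$ correspond to a connected subdiagram $\Pi' \subset \Pi$ containing $\alpha_s$, with the restricted bilinear form. Then $\Exc(G'/P') \subset \Exc(G/P_S)$.
\end{corollary}

\begin{proof}
The module $V'$ is spanned by the $v_\beta$ with $\beta \in \mathbb{Z}\Pi'$. As all weights of $V$ are negative roots, $V'^{\otimes n}$ is the sum of the weight spaces of $V^{\otimes n}$ with weights in $\mathbb{Z}\Pi'$. Positive root vectors outside $\mathbb{Z}\Pi'$ annihilate $V'$, so $\sigma$ restricts to $\sigma'$. Therefore $L'_{c,a}$ is a direct summand of $L_{c,a}$.
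\end{proof}

\section{Projective spaces and quadrics}
\label{sec:quadrics}

In this section we prove that these two families have no exceptional values.

\subsection{Hecke algebras}

Let $\calM$ be a finite-dimensional representation of the braid group on $n$ strands such that $(\sigma_j - 1)(\sigma_j + r^2) = 0$, with $r$ admissible. It is a module over a semisimple Hecke algebra $\mathcal{H}$. For $c + a = n$, let $\calM_{c,a}$ be the subspace fixed by all $\sigma_j$ with $j \neq c$. Let $\pi_{c,a} \in \mathcal{H}$ be the corresponding symmetrizer, which projects onto $\calM_{c,a}$ along $\sum_{j \neq c} \im(1 - \sigma_j)$.

\begin{lemma}
\label{lem:hecke}
With this notation the following statements hold.
\begin{enumerate}
\item For $c > a$, the map $\pi_{a,c} \cdots \pi_{c-2,a+2} \pi_{c-1,a+1} : \calM_{c,a} \to \calM_{a,c}$ is bijective.
\item If all $\calM_{c,a}$ have dimension at most one, then $\pi_{c \pm 1, a \mp 1} : \calM_{c,a} \to \calM_{c \pm 1, a \mp 1}$ is non-zero whenever its source and target are non-zero.
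\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{jim86}, $\mathcal{H}$ acts on $(\bbC^2)^{\otimes n}$ and commutes with $U_{r^{-1}}(\mathfrak{sl}_2)$. The weight space containing $e_{c,a} := e_1^{\otimes c} \otimes e_2^{\otimes a}$ is induced from the character $\sigma_j \mapsto 1$ of the subalgebra generated by the $\sigma_j$ with $j \neq c$. Thus evaluation at $e_{c,a}$ identifies the $\calM_{c,a}$ with the weight spaces of the right $U_{r^{-1}}(\mathfrak{sl}_2)$-module $\mathrm{Hom}_{\mathcal{H}}((\bbC^2)^{\otimes n}, \calM)$.

The vector $E e_{c-1,a+1}$ is a non-zero multiple of $\pi_{c-1,a+1} e_{c,a}$, and $F e_{c+1,a-1}$ is a non-zero multiple of $\pi_{c+1,a-1} e_{c,a}$. So the maps in (2) are the Chevalley generators, up to non-zero scalars. Both claims now follow from the representation theory of $U_{r^{-1}}(\mathfrak{sl}_2)$. In (2) the module is simple or zero, since its weights all have the same parity.
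\end{proof}

\begin{proposition}
\label{prop:projective}
The exceptional set of a projective space is empty.
\end{proposition}

\begin{proof}
Here $(\sigma - 1)(\sigma + q^2) = 0$. For $\calM = V^{\otimes n}$ we have $\calM_{c,a} = A^c \otimes A^a \cong A^c \otimes \Lambda_+^a$, and $L$ corresponds to $\pi_{c-1,a+1}$. Apply Lemma \ref{lem:hecke}(1).
\end{proof}

\subsection{Quadrics}

Let $G/P_S$ be the quadric of dimension $M \geq 3$, and put $r := q_s$. Then $V$ restricts to the vector representation of the quantized $\mathfrak{so}_M$. We have $\sigma = -rg$, where the braiding $g$ of this representation has eigenvalues $r$, $-r^{-1}$ and $r^{1-M}$. The last eigenspace is the image of a morphism $\cup : \bbC \to V \otimes V$.

We work in the tensor category generated by $V$, $g$ and the self-duality of $V$. For admissible $q$ it is semisimple and has the fusion rules of $O(M)$, see \cite{tuwe05}. In particular its simple objects have non-zero quantum dimensions. For $i \geq j \geq 0$ and $i + j \leq M$, let $Z_{i,j}$ be the simple object whose Young diagram has columns of lengths $i$ and $j$. We use three classical facts \cite{howe95}. First, $Z_{i,j}$ does not occur in $V^{\otimes n}$ for $n < i + j$. Second, $Z_{i,j} \otimes Z_{M,0} \cong Z_{M-i,j}$. Third, $Z_{c,0} \otimes Z_{a,0}$ is the multiplicity-free sum of the $Z_{i,j}$ such that
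\begin{equation}
\label{eq:rectangle}
|a - c| \leq i - j, \qquad i + j \leq c + a \leq 2M - i - j, \qquad c + a \equiv i + j \pmod 2.
\end{equation}

As in the classical case, $Z_{n,0}$ occurs once in $V^{\otimes n}$ and in none of the $\im(1 - \sigma_j)$. Counting dimensions, we get $A^n \cong Z_{n,0}$ and $V^{\otimes n} = A^n \oplus \sum_j \im(1 - \sigma_j)$. Let $\pi_n$ be the projection onto $A^n$, and use it to identify $\Lambda_+^n$ with $A^n$.

There are non-zero morphisms $\delta_\pm : A^c \to A^{c \pm 1} \otimes V$ and $m_\pm : V \otimes A^a \to A^{a \pm 1}$, unique up to scalars. For signs $\epsilon$ and $\eta$ we put
\[
D_{\epsilon \eta} := (\id \otimes m_\eta)(\delta_\epsilon \otimes \id) : A^c \otimes A^a \to A^{c + \epsilon} \otimes A^{a + \eta}.
\]
Classically these generate the action of $\mathfrak{so}_4$ in skew Howe duality. We take $\delta_-$ to be the inclusion and $m_+$ to be $\pi_{a+1}$. We obtain $\delta_+ = (\pi_{c+1} \otimes \id)(\id \otimes \cup)$ and the contraction $m_-$ from the self-duality of $V$. Then $D_{-+} = \id \otimes \pi_{a+1} = L$ and $D_{+-} = \pi_{c+1} \otimes \id$.

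\begin{lemma}
\label{lem:square}
For $1 \leq c \leq M - 1$, the map $D_{++} D_{-+}$ on $A^c \otimes A^a$ is a scalar multiple of $D_{-+} D_{++}$.
\end{lemma}

\begin{proof}
Both maps have the form $(\id \otimes \pi_{a+2})(\phi \otimes \id)$ for a morphism $\phi : A^c \to A^c \otimes A^2$. Such morphisms form a one-dimensional space by \eqref{eq:rectangle}. For $D_{-+} D_{++}$ the morphism is
\[
\phi_c := (\id \otimes \pi_2)(\pi_{c+1} \otimes \id)(\id \otimes \cup),
\]
and it suffices to show that $\phi_c \neq 0$. We may regard it as a map on $V^{\otimes c}$ which vanishes on $\ker \pi_c$. The partial quantum trace over the first $c - 1$ factors sends $\pi_{c+1}$ to $(\dim_q A^{c+1} / \dim_q A^2) \pi_2$. Hence it sends $\phi_c$ to a non-zero multiple of $\phi_1$.

Now $\pi_2$ is a non-zero multiple of $g + r^{2-M} g^{-1} - (r + r^{1-M})$. Naturality of the braiding gives $g_2^{\pm 1} g_1^{\pm 1} (\id \otimes \cup) = \cup \otimes \id$, so that
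\[
(\id \otimes \pi_2) g_1^{\pm 1} (\id \otimes \cup) = -r^{\pm 1} (\id \otimes \pi_2)(\cup \otimes \id).
\]
Since $\pi_2 \cup = 0$, we find that $\phi_1$ is a non-zero multiple of $(r + r^{1-M})(\id \otimes \pi_2)(\cup \otimes \id)$. This is non-zero, because $r^M \neq -1$ and $\cup$ is non-degenerate.
\end{proof}

\begin{proposition}
\label{prop:quadric}
The exceptional set of a quadric is empty.
\end{proposition}

\begin{proof}
Fix $Z_{i,j}$. The pairs $(c,a)$ satisfying \eqref{eq:rectangle} form a rectangular grid, with horizontal coordinate $a - c$ and vertical coordinate $c + a$. Each vertex carries the line $\mathrm{Hom}(Z_{i,j}, A^c \otimes A^a)$. The map $D_{-+}$ gives the edges pointing right and $D_{++}$ gives those pointing up. We claim that all edges are non-zero.

On the bottom side we have $c + a = i + j$. As $Z_{i,j}$ does not occur in $V^{\otimes(i+j-2)}$, the eigenvalue $r^{1-M}$ is absent on $\calM = \mathrm{Hom}(Z_{i,j}, V^{\otimes(i+j)})$. By Lemma \ref{lem:hecke}(2), both $D_{-+}$ and $D_{+-}$ are non-zero between adjacent vertices of this side.

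On the right side we have $a - c = i - j$. Tensoring on the right with $Z_{M,0}$ turns $D_{++}$ on $Z_{i,j} \subset A^c \otimes A^a$ into a non-zero multiple of $D_{+-}$ on $Z_{M-i,j} \subset A^c \otimes A^{M-a}$. Since $c + (M - a) = (M - i) + j$, this is non-zero by the previous case.

By Lemma \ref{lem:square}, if the bottom and right edges of a square are non-zero, then so are the other two. The claim follows by induction from the bottom right corner. As $L_{c,a}$ is a composition of horizontal edges, it is non-zero on every component of $A^c \otimes A^a$.
\end{proof}

\section{Exceptional values}
\label{sec:exceptional}

In this section we find values of $q$ at which one of the maps $L_{c,1}$ has a kernel. We compute for $0 < q < 1$, where inner products are available, and then continue in $q$.

\subsection{A criterion}

For $0 < q < 1$, let $\pi_n$ be the orthogonal projection of $V^{\otimes n}$ onto $A^n = \bigoplus_{|\lambda| = n} V_\lambda$, and let $\pi_\lambda$ be the one onto $V_\lambda$. The kernel of $\pi_n$ is $\sum_j \im(1 - \sigma_j)$. For $2 \leq c \leq M$ we define
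\[
H_c := (\pi_c \otimes \id) \sigma_c : A^c \otimes V \to A^c \otimes V.
\]

\begin{lemma}
\label{lem:criterion}
Suppose that a rational function $\gamma(q)$ is an eigenvalue of $H_c$ for all $0 < q < 1$. Then every admissible zero $q_0$ of $\gamma$ belongs to $\Exc(G/P_S)$.
\end{lemma}

\begin{proof}
Let $\pr : V^{\otimes c} \otimes V \to \Lambda_+^c \otimes V$ be the quotient map. Compute the determinant of $\pr \circ (\sigma_c - \gamma) : A^c \otimes V \to \Lambda_+^c \otimes V$ in algebraic frames defined near $q_0$. It is a rational function, regular at $q_0$, which vanishes at all but finitely many points of $(0,1)$. Hence it is zero, and at $q_0$ there is a non-zero $\xi \in A^c \otimes V$ with $\pr(\sigma_c \xi) = 0$.

The braid $\varsigma := \sigma_c \cdots \sigma_1$ satisfies $\varsigma \sigma_{j+1} = \sigma_j \varsigma$ for $1 \leq j < c$, so it induces an isomorphism $V \otimes \Lambda_+^c \to \Lambda_+^c \otimes V$. This sends $L_{c,1} \xi$ to $\pr(\varsigma \xi) = \pr(\sigma_c \xi) = 0$.
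\end{proof}

\subsection{Some eigenvalues}

For ideals $\lambda \subset \mu$ with $|\mu| = |\lambda| + 1$, we show in Appendix \ref{sec:paths} that
\begin{equation}
\label{eq:paths}
\pi_\mu (\pi_\lambda \otimes \id) \pi_\mu = \frac{f^\lambda}{f^\mu} \pi_\mu.
\end{equation}
For fixed $\mu$ these coefficients add up to $1$, so the ideals $\lambda \not\subset \mu$ give zero. The coefficients are ratios of ordinary integers, while the entries of $\sigma$ involve $q$-integers. The exceptional values come from this mismatch.

Let $Z$ be a simple module and let $|\lambda| = c - 1$. We write $N(\lambda, Z)$ for the space of highest weight vectors of type $Z$ in $V_\lambda \otimes V \otimes V \subset V^{\otimes(c+1)}$. It is preserved by $\sigma_c$. Tensoring a simple module with $V$ is multiplicity-free, so $N(\lambda, Z)$ has an orthonormal basis labelled by the \emph{intermediate modules}, that is, the simple $Y \subset V_\lambda \otimes V$ with $Z \subset Y \otimes V$. We write $\xi_{\lambda\mu}$ for the basis vector with $Y = V_\mu$, and put
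\[
w(\lambda, \mu, Z) := (\xi_{\lambda\mu}, \sigma_c \xi_{\lambda\mu}).
\]
Let $\xi_\mu$ be a unit highest weight vector of type $Z$ in $V_\mu \otimes V \subset A^c \otimes V$. By \eqref{eq:paths}, it is a combination of the $\xi_{\lambda\mu}$ whose coefficients have square modulus $f^\lambda/f^\mu$. Therefore
\begin{equation}
\label{eq:diagonal}
(\xi_\mu, H_c \xi_\mu) = \sum_{\lambda \subset \mu, \ |\lambda| = c-1} \frac{f^\lambda}{f^\mu} \, w(\lambda, \mu, Z).
\end{equation}

\begin{lemma}
\label{lem:corners}
Let $\nu$ be an ideal of size $c + 1$ containing exactly two ideals $\mu_1, \mu_2$ of size $c$, and put $\lambda := \mu_1 \cap \mu_2$. Suppose that $V_\nu$ occurs exactly twice in $A^c \otimes V$. Then $w := w(\lambda, \mu_i, V_\nu)$ does not depend on $i$, and $H_c$ has the eigenvalue
\[
1 - (1 - w) \left( \frac{f^\lambda}{f^{\mu_1}} + \frac{f^\lambda}{f^{\mu_2}} \right).
\]
\end{lemma}

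\begin{proof}
Let $\xi$ be a unit highest weight vector of $V_\nu \subset A^{c+1}$. Applying \eqref{eq:paths} twice, we see that $\xi$ is a combination of the vectors $\xi_{\lambda'\mu_i}$ with $\lambda' \subset \mu_i$, whose coefficients have square modulus $f^{\lambda'}/f^\nu$. Its component in each $N(\lambda', V_\nu)$ is fixed by $\sigma_c$.

If $\lambda' \neq \lambda$, then $\lambda'$ lies in only one $\mu_i$, and so $w(\lambda', \mu_i, V_\nu) = 1$. For $\lambda' = \lambda$, the Hermitian $2 \times 2$ matrix $(\xi_{\lambda\mu_i}, \sigma_c \xi_{\lambda\mu_j})$ fixes a vector whose entries have equal modulus. Hence its diagonal entries agree.

Finally, $H_c$ preserves the span of $\xi_{\mu_1}$ and $\xi_{\mu_2}$ and fixes $\xi$. Its other eigenvalue there is the trace minus $1$, which we compute from \eqref{eq:diagonal}.
\end{proof}

Four of the cases we need can be treated together. For $2 \leq d \leq 5$, consider the Dynkin diagram formed by a chain $\alpha_1, \ldots, \alpha_{d+1}$ and a node $\alpha_0$ attached to $\alpha_{d-1}$. Let $X_d$ be the flag manifold with $\alpha_s = \alpha_1$. Then $X_2 = \Gr(2,5)$, $X_3$ is the spinor variety of type $D_5$, and $X_4$, $X_5$ are the irreducible flag manifolds of types $E_6$, $E_7$. We put
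\[
\eta_m := \alpha_1 + \cdots + \alpha_m, \qquad \zeta := \eta_{d-1} + \alpha_0.
\]

\begin{proposition}
\label{prop:values}
An admissible $q$ is exceptional in each of the following cases:
\begin{enumerate}
\item for $\Gr(2,k+2)$ with $k \geq 3$, if $[k]^2 = k$;
\item for $X_d$, if $t^{d+2} + 2t^{d+1} + 2t + 1 = 0$;
\item for the Lagrangian Grassmannian of type $C_3$, if $2t^2 - t + 2 = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we give an eigenvalue $\gamma$ to which Lemma \ref{lem:criterion} applies. The values of $w$ are computed in Appendix \ref{sec:traces}.

(1) The ideals are the partitions in a $2 \times k$ rectangle. Take $\nu = (k,1)$, so that $\mu_1 = (k)$, $\mu_2 = (k-1,1)$ and $\lambda = (k-1)$. Pieri's rule shows that Lemma \ref{lem:corners} applies. We have $f^\lambda = f^{\mu_1} = 1$, $f^{\mu_2} = k - 1$ and $w = [k]^{-2}$. Hence
\[
\gamma = \frac{1}{k-1} \left( \frac{k}{[k]^2} - 1 \right).
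\]

(2) Take $\nu = \{\eta_1, \ldots, \eta_{d+1}, \zeta\}$. Then $\mu_1 = \nu \setminus \{\zeta\}$ and $\mu_2 = \nu \setminus \{\eta_{d+1}\}$ are the only ideals of size $d + 1$ in $\Psi$, so Lemma \ref{lem:corners} applies. We have $f^\lambda = f^{\mu_1} = 1$, $f^{\mu_2} = 2$ and $w = [d-1]/([3][d+1])$. Hence
\[
\gamma = \frac{3w - 1}{2} = -\frac{t^{d+2} + 2t^{d+1} + 2t + 1}{2(1 + t + t^2)(1 + t + \cdots + t^d)}.
\]

(3) Here $\mathfrak{l}_S \cong \mathfrak{gl}_3$, and we label modules by partitions so that $V$ corresponds to $(2)$. The module $A^4 = V_\mu$ corresponds to $(4,3,1)$, and the two components $V_\lambda$ of $A^3$ correspond to $(3,3)$ and $(4,1,1)$. Both ratios $f^\lambda/f^\mu$ equal $1/2$. The module $Z$ with label $(6,3,1)$ occurs once in $A^4 \otimes V$, so \eqref{eq:diagonal} gives the eigenvalue
\[
\gamma = -\frac{t^6}{2} \left( \frac{1}{1 + t^2 + t^4} + \frac{1}{(1 + t^2)(1 + t + t^2)} \right) = -\frac{t^6 (2t^2 - t + 2)}{2(1 + t^2)(1 + t^2 + t^4)}. \qedhere
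\]
\end{proof}

As a check, all three eigenvalues tend to the classical value $-1/c$ as $q \to 1$.

\subsection{The classification}

We can now state our first main result.

\begin{theorem}
\label{thm:exceptional}
The form $\kappa$ has the Lefschetz property for every admissible $q$ if and only if $G/P_S$ is a projective space or a quadric. In the remaining cases, $\Exc(G/P_S)$ contains every admissible $q$ such that $t = q^2$ is a zero of the following polynomial.
\[
\begin{array}{l|l}
\Gr(m,N), \ 2 \leq m \leq N - 2, \ N \geq 5 & t^4 + 2t^3 + 2t + 1 \\
\text{spinor variety of type } D_n, \ n \geq 5 & t^5 + 2t^4 + 2t + 1 \\
\text{type } E_6 & t^6 + 2t^5 + 2t + 1 \\
\text{type } E_7 & t^7 + 2t^6 + 2t + 1 \\
\text{Lagrangian Grassmannian of type } C_n, \ n \geq 3 & 2t^2 - t + 2
\end{array}
\]
In the first four cases it contains a purely imaginary number with $|q| < 1$.
\end{theorem}

\begin{proof}
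One direction is given by Propositions \ref{prop:projective} and \ref{prop:quadric}. The table lists all other irreducible flag manifolds. Their marked diagrams contain those of $X_2$, $X_3$, $X_4$, $X_5$ and $C_3$ respectively, so Corollary \ref{cor:heredity} and Proposition \ref{prop:values} apply.

It remains to find admissible zeros. The polynomial $t^{d+2} + 2t^{d+1} + 2t + 1$ equals $1$ at $t = 0$ and $\frac{4}{3}(-\frac{2}{3})^{d+1} - \frac{1}{3} < 0$ at $t = -\frac{2}{3}$. So it has a zero in $(-1,0)$. The zeros of $2t^2 - t + 2$ are not algebraic integers, hence not roots of unity.
\end{proof}

\begin{corollary}
Every point of the unit circle is a limit point of $\bigcup_N \Exc(\Gr(2,N))$.
\end{corollary}

\begin{proof}
Let $k \geq 5$ and $[k]^2 = k$. Then $t \neq 1$. If $q$ were a root of unity, the norm of $t - 1$ would be a non-zero integer, and after a Galois conjugation we would have $|t - 1| \geq 1$. This gives $k = |t^k - 1|^2/|t - 1|^2 \leq 4$, which is false.

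Thus all zeros of $q^{2k} - \sqrt{k}(q^{k+1} - q^{k-1}) - 1$, apart from the simple zeros $\pm 1$, lie in $\Exc(\Gr(2,k+2))$. The extreme coefficients of this polynomial have modulus $1$, and the moduli of all coefficients add up to $2 + 2\sqrt{k} = e^{o(k)}$. By the Erdős-Turán theorem \cite{ertu50} and Jensen's formula, its zeros become equidistributed on the unit circle as $k \to \infty$.
\end{proof}

\section{Hermitian and Kähler structures}
\label{sec:real}

In this section we show that no real value of $q$ is exceptional, and we determine all Hermitian structures for such values.

\subsection{The $*$-structure}

For $0 < q < 1$ the next result is due to Matassa \cite{mat19}.

\begin{lemma}
For real admissible $q$, the calculus $\Omega^\bullet$ is a differential $*$-calculus and its standard bigrading is a complex structure.
\end{lemma}

\begin{proof}
We have $b^*(X) = \overline{b(S(X)^*)}$. The map $X \mapsto S(X)^*$ preserves $\Uql E_s + \Uql F_s$, so $I^* = I$ in Proposition \ref{prop:heko}(2). Inside $\calA \otimes \calB^+/I$ we have $\diff b = b_{(1)} \otimes [b_{(2)} - \varepsilon(b_{(2)})]$, and $\calB$ acts from both sides on the first factor. Therefore $* \otimes *$ sends $a \, \diff b$ to $\diff(b^*) a^*$, and $\Omega^1$ is a first order $*$-calculus. The involution extends to the universal calculus \cite[Chapter 12, Proposition 4]{klsc97}. It reverses weights in $\Lambda$, so it exchanges the two degrees.
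\end{proof}

The induced involution of $\Lambda$ satisfies $(Xu)^* = S(X^*) u^*$. Identify $V \otimes W$ with $\mathrm{End}(V)$ by $v \otimes v'^* \mapsto v (v', \cdot)$. Then $X$ acts by $\phi \mapsto X_{(1)} \phi S^{-1}(X_{(2)})$, and the invariants are spanned by $K_{2\rho}$. As $(2\rho, \beta)$ is even, the numbers $c_\beta := q^{-(2\rho,\beta)}/(v_\beta, v_\beta)$ are positive and continuous on $\bbR^\times$. From now on we normalize $\kappa$ by
\begin{equation}
\label{eq:kappa}
\kappa = \iu \sum_{\beta \in \Psi} x_\beta \wedge x_\beta^*, \qquad x_\beta := c_\beta^{1/2} v_\beta.
\end{equation}
Then $\kappa$ is real.

An element $u \in \Lambda^{(a,b)}$ of degree $k = a + b \leq M$ is \emph{primitive} if $L^{M-k+1} u = 0$. A covariant Hermitian structure is \emph{positive definite} if it satisfies the Hodge-Riemann relations
\begin{equation}
\label{eq:HR}
\iu^{a-b} (-1)^{k(k-1)/2} \, u \wedge u^* \wedge \kappa^{M-k} \in \bbR_{>0} \, \kappa^M \qquad \text{for all primitive } u \neq 0.
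\end{equation}
The Hodge map of \cite{obu17} is defined by Weil's formula, so this is the positivity of the metric defined there.

\begin{lemma}
\label{lem:family}
The bigraded $*$-algebras $\Lambda$, with their elements $\kappa$, extend to a continuous family over $q \in \bbR^\times$. At $q = \pm 1$ they satisfy Poincaré duality, the Lefschetz property and \eqref{eq:HR}.
\end{lemma}

\begin{proof}
Write $x_i^* \wedge x_j = \sum_{k,l} T^{ik}_{jl} x_k \wedge x_l^*$, with indices in $\Psi$. Define an operator by $T(x_j \otimes x_l) := \sum_{i,k} T^{ik}_{jl} x_i \otimes x_k$. Apply naturality of the braiding to the invariant tensor $\sum_i x_i \otimes x_i^*$. Together with Proposition \ref{prop:heko}(4), this shows that $T$ is a multiple of $\sigma^{\pm 1}$. The identities $\kappa \wedge x_j = x_j \wedge \kappa$ say that $T$ induces the identity on $\Lambda_+^2$, so $T = \sigma^{\pm 1}$ when $M \geq 2$. For $M = 1$ the same equality is the relation $x^* \wedge x = -q^{\pm 2} x \wedge x^*$ of the Podleś sphere.

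The spaces $\Lambda_+^n$ form vector bundles over $\bbR^\times$. Near any point, a fixed set of monomials $x_I$ is therefore a basis of $\Lambda_+$, with continuous structure constants. Since $T$ is continuous, the product and the involution of $\Lambda$ are continuous in the basis $x_I \wedge x_J^*$. By \eqref{eq:limit}, the limits at $q = \pm 1$ are the $*$-algebras of dimension $4^M$ with relations
\[
x_\beta \wedge x_\gamma = -q^{(\beta,\gamma)} x_\gamma \wedge x_\beta, \qquad x_\beta^* \wedge x_\gamma = -q^{(\beta,\gamma)} x_\gamma \wedge x_\beta^*.
\]
Poincaré duality is clear for these algebras.

At $q = 1$ we have the exterior algebra of a Hermitian vector space, and the other claims are classical \cite[Section 1.2]{huy}. At $q = -1$, choose self-adjoint unitary matrices $U_\beta$ with $U_\beta U_\gamma = (-1)^{(\beta,\gamma)} U_\gamma U_\beta$, which is possible since $(\beta,\beta)$ is even. Then $x_\beta \mapsto x_\beta \otimes U_\beta$ is a $*$-embedding into matrices over the exterior algebra, and it sends $\kappa$ to $\kappa \otimes 1$. The Lefschetz property follows entry by entry, and \eqref{eq:HR} follows by taking the trace.
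\end{proof}

\subsection{The Hodge-Riemann relations}

We prove the Lefschetz property and positivity together. This scheme of induction is familiar from the work of de Cataldo and Migliorini \cite{dcm02} and of Elias and Williamson \cite{elwi14}.

\begin{proposition}
\label{prop:HR}
The Lefschetz property and \eqref{eq:HR} hold for all $q \in \bbR^\times$.
\end{proposition}

\begin{proof}
Choose a real generator $\mathrm{vol}$ of $\Lambda^{(M,M)}$, continuous in $q$ and equal to $\kappa^M$ at $q = \pm 1$. For $k = a + b \leq M$, define a Hermitian form $Q$ on $\Lambda^{(a,b)}$ by
\[
Q(u,u') \, \mathrm{vol} := \iu^{a-b} (-1)^{k(k-1)/2} \, u \wedge u'^* \wedge \kappa^{M-k}.
\]
Let $\mathrm{HL}(a,b)$ be the statement that $L^{M-k}$ is injective on $\Lambda^{(a,b)}$ for all $q \in \bbR^\times$. It is trivially true if $k = M$ or if an index is negative. Let $\mathrm{HR}(a,b)$ be the statement that $Q$ is positive definite on the primitive subspace $P^{(a,b)}$ for all $q \in \bbR^\times$.

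First we show that $\mathrm{HL}(a,b)$ and $\mathrm{HL}(a-1,b-1)$ imply $\mathrm{HR}(a,b)$. The second assumption gives a $Q$-orthogonal decomposition $\Lambda^{(a,b)} = P^{(a,b)} \oplus L \Lambda^{(a-1,b-1)}$, so $P^{(a,b)}$ has constant dimension and varies continuously. By the first assumption and Poincaré duality, $Q$ is non-degenerate on $\Lambda^{(a,b)}$, hence on $P^{(a,b)}$. Its signature there is constant on each half-line, and it is positive definite at $q = \pm 1$.

Now we prove $\mathrm{HL}(a,b)$ by induction on $b - a$. Let $k < M$. We may assume $\mathrm{HL}(a+1,b)$ and $\mathrm{HL}(a,b-1)$, and therefore $\mathrm{HR}(a+1,b)$. Suppose that $u \in \Lambda^{(a,b)}$ satisfies $L^{M-k} u = 0$. Then each $u \wedge x_\beta$ is primitive. By \eqref{eq:kappa} and centrality we have
\[
\sum_\beta (u \wedge x_\beta) \wedge (u \wedge x_\beta)^* \wedge \kappa^{M-k-1} = \pm \iu \, u \wedge u^* \wedge \kappa^{M-k} = 0.
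\]
Thus $\sum_\beta Q(u \wedge x_\beta, u \wedge x_\beta) = 0$, which forces $u \wedge x_\beta = 0$ for all $\beta$. Write $u = \sum_j u_j \wedge u_j'$, with $\{u_j\}$ a basis of $\Lambda_-^b$ and $u_j' \in \Lambda_+^a$. Then $u_j' \wedge x_\beta = 0$ for all $j$ and $\beta$. Since $a < M$, Poincaré duality for $\Lambda_+$ gives $u = 0$.

Hence all statements $\mathrm{HL}$ and $\mathrm{HR}$ hold. By $\mathrm{HR}(0,0)$, the element $\kappa^M$ is a positive multiple of $\mathrm{vol}$, which gives \eqref{eq:HR}.
\end{proof}

\begin{corollary}
The set $\Exc(G/P_S)$ is finite and consists of algebraic numbers with no real Galois conjugate.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:model}, it consists of the admissible zeros of finitely many determinants which are algebraic in $q$ and defined over $\mathbb{Q}$. They have no real admissible zero.
\end{proof}

\subsection{Finishing the proof}

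To dispense with covariance we need the following fact, which holds for every admissible $q$.

\begin{proposition}
\label{prop:commutant}
An element of $\calA$ which commutes with $\calB$ is a scalar.
\end{proposition}

\begin{proof}
Let $a \neq 0$ commute with $\calB$. Let $\mu$ be maximal in the dominance order among the highest weights in its Peter-Weyl decomposition. It suffices to show that $\mu = 0$. Write the $\mu$-component of $a$ as $\sum_k c_{f_k,u_k}$, where the $f_k \in V(\mu)^*$ and the $u_k \in V(\mu)$ are linearly independent. Let $\theta$ be the highest root. As $\mathfrak{l}_S$ has non-zero centre, $V(\theta)$ contains a non-zero $\Uql$-invariant vector $z$. Then $c_{g,z} \in \calB$ for all $g \in V(\theta)^*$.

Let $\iota$ and $\iota'$ be the embeddings of $V(\mu + \theta)$ into $V(\mu) \otimes V(\theta)$ and $V(\theta) \otimes V(\mu)$, normalized on highest weight vectors. Let $p$ and $p'$ be the corresponding projections. By maximality of $\mu$, the $(\mu + \theta)$-component of the identity $a c_{g,z} = c_{g,z} a$ reads
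\[
\sum_k (f_k \otimes g) \iota \otimes p(u_k \otimes z) = \sum_k (g \otimes f_k) \iota' \otimes p'(z \otimes u_k).
\]
The Cartan product of two non-zero vectors, or of two non-zero functionals, is non-zero. Indeed, the algebras defined by these products embed into $\calA$, which is a domain \cite[Chapter I.8]{brgo02}. Hence the vectors $p(u_k \otimes z)$ are linearly independent. It follows that $(f_k \otimes g)\iota = \sum_l m_{kl} (g \otimes f_l)\iota'$, for a matrix $(m_{kl})$ which does not depend on $g$. A left eigenvector of this matrix gives $f \neq 0$ and $m \in \bbC$ such that
\[
(f \otimes g) \iota = m \, (g \otimes f) \iota' \qquad \text{for all } g \in V(\theta)^*.
\]
This identity splits according to weights, so we may assume that $f$ is supported on a single weight space, of weight $\eta$.

Checking on highest weight vectors gives $\iota' = q^{\mp(\mu,\theta)} \hat{R}^{\pm 1} \iota$. Take $g \neq 0$ supported on the weight $\pm\theta$. Then \eqref{eq:triangular} gives $(g \otimes f) \hat{R}^{\pm 1} = q^{(\eta,\theta)} f \otimes g$. Since $(f \otimes g)\iota \neq 0$, we get $m q^{(\eta \mp \mu, \theta)} = 1$ for both signs. Hence $q^{2(\mu,\theta)} = 1$, so that $(\mu,\theta) = 0$ and $\mu = 0$.
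\end{proof}

This leads to our second main result.

\begin{theorem}
\label{thm:kahler}
Let $G/P_S$ be any irreducible flag manifold and let $q \in \bbR \setminus \{0, \pm 1\}$.
\begin{enumerate}
\item The pair $(\Omega^{(\bullet,\bullet)}, \kappa)$ is a positive definite Kähler structure for $\Omega^\bullet$.
\item The Hermitian structures for $\Omega^\bullet$ are exactly the pairs formed by the standard complex structure or its opposite, and a form $r\kappa$ with $r \in \bbR^\times$. In particular they are all covariant and Kähler.
\item Such a pair is positive definite exactly when $r > 0$ for the standard complex structure, and when $r < 0$ for the opposite one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The form $\kappa$ is central, real, closed and of type $(1,1)$. The remaining conditions are Proposition \ref{prop:HR}.

(2) The listed pairs are Kähler structures by (1). Conversely, let $\{e_j\}$ be a homogeneous basis of $\Lambda$. If a form $\sum_j a_j \otimes e_j$ is central, then each $a_j$ commutes with $\calB$ and is a scalar by Proposition \ref{prop:commutant}. So a central real $2$-form is coinvariant, and hence a real multiple of $\kappa$.

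A complex structure is determined by the decomposition of $\Omega^1$ into two sub-bimodules exchanged by $*$. Let $\phi$ be the projection onto one of them. Then $\id \otimes \phi$ is an endomorphism of $\calA \otimes_\calB \Omega^1 \cong \calA \otimes \Lambda^1$ which is left $\calA$-linear and right $\calB$-linear. The elements $1 \otimes e_j$ commute with $\calB$, hence so do their images. By Proposition \ref{prop:commutant}, $\id \otimes \phi$ is given by a scalar matrix, so $\phi$ is a comodule map. The decomposition therefore comes from a decomposition of $\Lambda^1 = V \oplus W$ into two non-zero submodules. As $V$ and $W$ are simple and non-isomorphic, it is the standard one up to order.

(3) In degree $k$, replacing $\kappa$ by $r\kappa$ multiplies the ratio of the two sides of \eqref{eq:HR} by $r^{-k}$. Exchanging $a$ and $b$ multiplies it by $(-1)^k$.
\end{proof}

\appendix

\section{An identity for the projections}
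\label{sec:paths}

In this appendix we prove \eqref{eq:paths}. By Schur's lemma, its left-hand side equals $p(q) \pi_\mu$ for a scalar $p(q)$. All the projections involved are rational in $q$ and regular at $q = 1$, so the same holds for $p$.

\begin{lemma}
The function $p$ is constant.
\end{lemma}

\begin{proof}
We may put $q = e^h$ and work over $\bbC[[h]]$. Let $\Theta \in \mathfrak{l}_S \otimes \mathfrak{l}_S$ be the tensor dual to the invariant form. By Drinfeld's theorem \cite{dri90}, \cite[Chapter XIX]{kas95}, the braided category of $\Uql$-modules is equivalent to the category of classical modules with the following structure. The braiding is the flip composed with $e^{h\Theta}$, and the associator is a series in $h\Theta_{12}$ and $h\Theta_{23}$ with constant term $1$. The equivalence preserves highest weights.

Bracket $V^{\otimes n}$ from the left, and let $\pi_n^0$ be the classical antisymmetrizer. Since $C$ vanishes on $V$ and on $\bigwedge^2 V$, the operator $\Theta$ vanishes on $\bigwedge^2 V$. It commutes with the flip, so $\Theta_{ij} \pi_n^0 = \pi_n^0 \Theta_{ij} = 0$ for all $i \neq j$. Thus $\pi_n^0$ absorbs all associators and exponentials, and we get $\sigma_j \pi_n^0 = \pi_n^0 = \pi_n^0 \sigma_j$. The idempotents $\pi_n$ and $\pi_n^0$ have the same rank, so they correspond under the equivalence. The same then holds for their isotypic parts. Hence $\pi_\mu$ and $\pi_\lambda \otimes \id$ correspond to the classical projections, and $p(e^h) = p(1)$.
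\end{proof}

\begin{lemma}
We have $p(1) = f^\lambda/f^\mu$.
\end{lemma}

\begin{proof}
At $q = 1$, equip $\bigoplus_n \mathrm{End}_{\mathfrak{l}_S}(A^n)$ with the product $\phi \cdot \psi := \pi_{m+n}(\phi \otimes \psi)\pi_{m+n}$, for $\phi$ and $\psi$ of degrees $m$ and $n$. This is the algebra of invariant forms on $G/P_S$, that is, its cohomology ring. By \cite{kos63}, each $\pi_\lambda$ is proportional to the Schubert class $s_\lambda$.

In Chevalley's formula, the coefficient for adding a root $\beta$ to an ideal is $(\alpha_s,\alpha_s)/(\beta,\beta)$, which depends only on $\beta$. So we can rescale the Schubert classes to have $s_\emptyset = 1$ and $s_\lambda \cdot \pi_1 = \sum_\mu s_\mu$, summed over the ideals $\mu$ covering $\lambda$. Then
\[
\sum_{|\mu| = n} \pi_\mu = \pi_n = \pi_1^n = \sum_{|\mu| = n} f^\mu s_\mu.
\]
Therefore $\pi_\mu = f^\mu s_\mu$ and $\pi_\lambda \cdot \pi_1 = \sum_\mu (f^\lambda/f^\mu) \pi_\mu$.
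\end{proof}

\section{Some matrix entries of the braiding}
\label{sec:traces}

In this appendix we compute the numbers $w$ used in Proposition \ref{prop:values}, for $0 < q < 1$. The idea of recovering such entries from Casimir eigenvalues is standard, see for instance \cite{lera97}.

\subsection{A trace formula}

On $N(\lambda, Z)$ write $\sigma = \sigma_c$, and let $J$ be the double braiding of $V_\lambda$ with the first copy of $V$. It acts by $q^{C(Y)}$ on the basis vector with intermediate module $Y$. The full twist is $(\sigma J)^2 = q^{C(Z)}$. This gives
\[
\tr(\sigma J^2) = q^{C(Z)} \tr(\sigma^{-1}), \qquad \tr(\sigma J) = q^{C(Z)/2} \, \tr(\sigma)|_{q=1}.
\]
For the second identity, note that $q^{-C(Z)/2} \sigma J$ is an involution depending continuously on $q \in (0,1]$, so its trace is constant.

Suppose that the eigenvalues of $J$ other than $1$ are $j_1$ and $j_2$. Then the sum of the diagonal entries of $\sigma$ over the intermediate modules with $C(Y) = 0$ is
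\begin{equation}
\label{eq:trace}
\frac{\tr(\sigma J^2) - (j_1 + j_2)\tr(\sigma J) + j_1 j_2 \tr(\sigma)}{(1 - j_1)(1 - j_2)}.
\end{equation}
If there is only one such eigenvalue, the sum is $(\tr(\sigma J) - j_1 \tr(\sigma))/(1 - j_1)$.

Below, $\mathrm{ct}(\alpha)$ denotes the sum of the contents of a partition $\alpha$, and $\alpha'$ its transpose.

\subsection{Grassmannians}

Here $V = \bbC^2 \otimes \bbC^k$. The component of $V^{\otimes n}$ labelled by a pair of partitions $(\alpha, \beta')$ has $q^C = t^{\mathrm{ct}(\alpha) - \mathrm{ct}(\beta)}$, and $V_\lambda$ has label $(\lambda, \lambda')$. Let $\lambda = (k-1)$ and $Z = V_{(k,1)}$. There are four intermediate modules, with $\alpha, \beta \in \{(k), (k-1,1)\}$, so $J$ has eigenvalues $1, 1, t^k, t^{-k}$. By Pieri's rule each of the four components of $V \otimes V$ contributes once, so $\sigma$ has eigenvalues $1, 1, -t, -t^{-1}$. Then \eqref{eq:trace} gives
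\[
2w = \frac{2(2 - t - t^{-1})}{(1 - t^k)(1 - t^{-k})} = \frac{2}{[k]^2}.
\]

\subsection{The manifolds $X_d$}

The case $d = 2$ is the previous one with $k = 3$, so let $d \geq 3$. We have $\lambda = \{\eta_1, \ldots, \eta_d\}$ and $Z = V_\nu$. The highest weight $\xi$ of $V_\lambda$ satisfies
\[
(\xi, \alpha_1) = -d - 1, \qquad (\xi, \alpha_m) = 0 \ \ (2 \leq m \leq d), \qquad (\xi, \alpha_{d+1}) = 1, \qquad (\xi, \alpha_0) = 2.
\]
Put $\Sigma := \zeta + \eta_{d+1}$. As $V$ is minuscule, the intermediate modules correspond to the dominant weights $\xi - \beta$ with $\beta \in \Psi$ and $\Sigma - \beta \in \Psi$. One of these two roots does not contain $\alpha_d$, so it is $\zeta$ or $\eta_m$ with $m < d$. Dominance means that $(\beta, \alpha_m) \leq 0$ for $2 \leq m \leq d$. In this range $(\Sigma, \alpha_m) = -\delta_{md}$, and we are left with
\[
\beta = \zeta, \quad \eta_{d+1}, \quad \eta_1, \quad \eta_{d+1} + \alpha_0.
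\]
The corresponding values of $C$ are $2 - 2(\xi + \rho, \beta)$. So $J$ has eigenvalues $1, 1, t^{d+1}, t^{-3}$.

The symmetric part of $V \otimes V$ has two components, with highest weights $-2\alpha_1$ and $-\zeta - \eta_d$. Their dimensions are $50 + 5$, $126 + 10$ and $351 + 27$ for $d = 3, 4, 5$. On them $\sigma$ acts by $-t$ and $-t^{1-d}$. Let $n_1$ and $n_2$ be the multiplicities of these eigenvalues on $N(\lambda, Z)$. The number $n_2$ is at most the multiplicity of the weight $-\Sigma$ in the second component. This weight has the same length as the highest weight, so $n_2 \leq 1$. From $\det(\sigma J) = \pm 1$ we get $n_1 + (1 - d) n_2 + d - 2 = 0$, hence $n_1 = n_2 = 1$.

Thus $\sigma$ has eigenvalues $1, 1, -t, -t^{1-d}$, and \eqref{eq:trace} gives
\[
2w = \frac{2 - t^{-1} - t^{d-1} + t^{d-2}(2 - t - t^{1-d})}{(1 - t^{d+1})(1 - t^{-3})} = \frac{2[d-1]}{[3][d+1]}.
\]

\subsection{Type $C_3$}

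The module labelled by a partition $\alpha$ has $q^C = t^{\mathrm{ct}(\alpha) - |\alpha|/2}$. In particular $q^{C(Z)} = t^8$ for the label $(6,3,1)$. On the components $(4)$, $(3,1)$, $(2,2)$ of $V \otimes V$, the operator $\sigma$ acts by $-t^2$, $1$, $-t^{-1}$.

Suppose that $V_\lambda$ has label $(3,3)$. The intermediate modules are $(4,3,1)$ and $(5,3)$, so $J$ has eigenvalues $1, t^6$. The skew Schur function of $(6,3,1)/(3,3)$ is $s_{(3)} s_{(1)} = s_{(4)} + s_{(3,1)}$, so $\sigma$ has eigenvalues $-t^2, 1$. Hence
\[
w(\lambda, \mu, Z) = -\frac{t^6(1 - t^2)}{1 - t^6} = -\frac{t^6}{1 + t^2 + t^4}.
\]

Suppose that $V_\lambda$ has label $(4,1,1)$. The intermediate modules are $(4,3,1)$, $(5,2,1)$ and $(6,1,1)$, so $J$ has eigenvalues $1, t^3, t^8$. The skew Schur function is now $s_{(2)}^2$, so $\sigma$ has eigenvalues $-t^2, 1, -t^{-1}$. Then \eqref{eq:trace} gives
\[
\begin{split}
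w(\lambda, \mu, Z) & = \frac{t^8(1 - t^{-2} - t) + t^4(t^3 + t^8) + t^{11}(1 - t^2 - t^{-1})}{(1 - t^3)(1 - t^8)} \\
& = -\frac{t^6}{(1 + t^2)(1 + t + t^2)}.
\end{split}
\]

\end{document}
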